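\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{theoremE}{Theorem E}

\newcommand{\omC}{\widehat{\mathbb{C}}}
\newcommand{\sm}{\setminus}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Mod}{mod}

\begin{document}
\title{A direct construction of simple parabolic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao, Gao and Peng proved that the dynamics on an infinitely-connected fixed
parabolic Fatou domain is conformally conjugate to that of a simple parabolic
map on its completely invariant domain. We give a shorter proof. An explicit
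radial contraction in one sector of one petal replaces the plumbing surgery,
and the required map is the limit of a single sequence of rational maps.
\end{abstract}

\section{Introduction}

For a rational map $f$ of degree at least two, write $J(f)$ for the Julia set,
$C(f)$ for the set of critical points, and $P(f)$ for the closure of
$\bigcup_{k\ge1}f^k(C(f))$. The components of $\omC\sm J(f)$ are the
\textbf{Fatou domains}. The classical theory is taken from \cite{B,M}.

Given a fixed Fatou domain $U$ of $f$, one would like a rational map that
reproduces the dynamics on $U$ and is as simple as possible elsewhere. For
rotation domains and simply-connected domains, rotations and Blaschke products
do this. The remaining domains are infinitely connected, and are attracting or
parabolic. The first case was settled in \cite{CP}.

\begin{theoremA}[Cui--Peng]
If $U$ is an infinitely-connected fixed attracting domain of $f$, then $(f,U)$
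is conformally conjugate to a pair $(g,V)$ of the following kind. The map $g$
is rational, $V$ is a completely invariant Fatou domain, and every component
of $\partial V$ is a point or a quasicircle enclosing an eventually
superattracting Fatou domain with at most one point of $P(g)$.
\end{theoremA}

Following \cite{GGP1}, we call a rational map $g$ with a completely invariant
parabolic Fatou domain $V$ a \textbf{simple parabolic map} if every component
$E$ of $\partial V$ with more than one point satisfies:
\begin{itemize}
\item $E$ is a Jordan curve, and it bounds an eventually superattracting Fatou
domain with at most one point of $P(g)$;
\item $E$ is a quasicircle, unless some $g^k(E)$ contains the parabolic fixed
point.
\end{itemize}
All Fatou domains other than $V$ are then eventually superattracting, so $g$
has only one parabolic point. Our purpose is to reprove the main result of
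\cite{GGP1}.

\begin{theorem}[Gao--Gao--Peng]\label{main}
For every rational map $f$ and every infinitely-connected fixed parabolic
Fatou domain $U$ of $f$, there are a simple parabolic map $g$, with completely
invariant parabolic domain $V$, and a conformal isomorphism $\psi:U\to V$ such
that $\psi\circ f=g\circ\psi$.
\end{theorem}

The proof in \cite{GGP1} applies the plumbing surgery of Cui and Tan \cite{CT}
at the parabolic point and at its iterated preimages. A further surgery gives
a two-parameter family of rational maps. A first limit produces maps which are
shown to be as in Theorem A, and a second limit produces $g$. Puzzles are used
to follow the boundary components and their degrees through both limits.

Here the sphere is not cut open at the parabolic point, and nothing is done at
its preimages. In a Fatou coordinate we replace $w\mapsto w+1$ by
\[
 w\longmapsto e^{-\chi(\arg w)/n}\,w+1,
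\]
where $\chi$ is a fixed bump function. The \emph{same} domain $U$ becomes the
basin of an attracting fixed point. The new map is not holomorphic, but its
dilatation tends to $1$, and orbits starting in a compact subset of $U$ meet
the non-holomorphic region a number of times bounded independently of $n$. So
the error disappears in the limit. The Julia sets of the approximating maps
need not be studied. Besides the conjugacy, we carry just one property to the
limit: no component of $\omC\sm V$ contains two points of the critical orbits.

Several ideas come from earlier work. Filling the holes of a large subdomain
by maps with one critical point, and then exhausting $U$, is the method of
\cite{CP}; it rests on Shishikura's surgery principle \cite{Sh}. The plan of
approximating $g$ by attracting maps with marked critical orbits is from
\cite{GGP1}, as is the joint use of Theorems D and E below. Surgery in a
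sector was used by Ha\"{\i}ssinsky \cite{Ha} to pass from attracting to
parabolic points. As in \cite{GGP1}, the solution of the Branner--Hubbard
conjecture is needed to see that wandering components are points, though not
to construct $g$ and $\psi$. We do not treat the perturbation theorems of
\cite{GGP1}, nor the uniqueness of $g$, which is proved in \cite{GGP2}.

Section 2 gives a criterion for a map to be simple parabolic. Section 3, which
is independent of it, builds the approximating sequence. In Section 4 we pass
to the limit. A \textbf{disk} is a Jordan domain in $\omC$.

\section{Complementary components of a parabolic domain}

In this section $g$ is a rational map of degree $d\ge2$ with a completely
invariant parabolic Fatou domain $V$, whose parabolic point is $a$. Thus
$J(g)=\partial V$. We call the components $K$ of $\omC\sm V$ \textbf{filled
components}. Each has a neighborhood basis of disks with boundary in $V$, and
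the sets $\partial K$ are the components of $\partial V$. Recall that each
component of the preimage of a continuum maps onto that continuum
\cite[\S5.7]{B}. In particular $g$ maps filled components onto filled
components. The one containing $a$ is fixed, and is denoted by $K_a$. Put
$O(g)=\bigcup_{k\ge0}g^k(C(g))$.

\begin{proposition}\label{criterion}
If no filled component contains two points of $O(g)$, then $g$ is a simple
parabolic map.
\end{proposition}

The proof uses four known results.

\begin{theoremB}[straightening \cite{DH}; see also \cite{LS}]
Let $Q$ be a hyperbolic simply-connected domain and let
$Q_1,\dots,Q_k\Subset Q$ be disjoint simply-connected domains. Let
$R:\bigcup Q_i\to Q$ be proper and holomorphic of total degree $m$, and let
$K(R)$ be the set where all its iterates are defined. If $m=1$, then $K(R)$ is
a point. If $m\ge2$, then $R$ near $K(R)$ is quasiconformally conjugate to a
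polynomial of degree $m$ near its filled Julia set.
\end{theoremB}

The usual proof works for every $k$. Shrink $Q$ slightly and identify it with
$\mathbb D$. Extend $R$ by $2z^m$ outside $\mathbb D$, and by a quasiregular
branched covering from $\mathbb D\sm\bigcup Q_i$ onto $\{1\le|z|<2\}$. Each
orbit then meets the non-holomorphic part at most once.

\begin{theoremC}[Qiu--Yin {\cite[\S5]{QY}}; see also \cite{KS}]
Every wandering component of the filled Julia set of a polynomial is a point.
\end{theoremC}

\begin{theoremD}[McMullen {\cite[Theorem 3.4]{Mc}}]
If $E$ is a component of $J(g)$ with more than one point and $g(E)=E$, there
are a rational map $h$ of degree at least two and a quasiconformal
homeomorphism $\varphi$ of $\omC$ with $\varphi(E)=J(h)$ and
$\varphi\circ g=h\circ\varphi$ on $E$.
\end{theoremD}

\begin{theoremE}[Tan--Yin \cite{TY}]
If the Julia set of a rational map is connected and contains no critical
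point, then it is locally connected.
\end{theoremE}

\subsection{Puzzle pieces}

Fix an attracting petal $V_0$. This is a disk with
$\ov{V_0}\subset V\cup\{a\}$ and $g(\ov{V_0}\sm\{a\})\subset V_0$, into which
every compact subset of $V$ is eventually mapped. Let $D$ be a disk with
$\partial D\subset V$ and $a\notin D$. We associate a puzzle to $D$.

Choose $x\in V_0$, a continuum $A_0\subset V$ containing
$\partial D\cup\{x\}\cup g^{-1}(x)$, and $k$ with $g^k(A_0)\subset V_0$. For
$1\le j\le k$ let $A_j\subset V$ be a compact connected neighborhood of
$g(A_{j-1})$, these being so small that $A_k\subset V_0$. Then
$\Gamma=\ov{V_0}\cup A_0\cup\dots\cup A_k$ is a continuum in $V\cup\{a\}$, and
$g(\Gamma\sm\{a\})\subset\inter\Gamma$. The sets $\Gamma_n=g^{-n}(\Gamma)$
increase and cover $V$. They are connected by induction, since each component
of $\Gamma_{n+1}$ meets $g^{-1}(x)\subset\Gamma$.

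The components of $\omC\sm\Gamma_n$ are the \textbf{pieces} of depth $n$. They
are simply connected, and $g$ maps each piece of depth $n+1$ properly onto one
of depth $n$. If two pieces meet, the deeper one lies in the other. A piece
$Q$ of depth $0$ that meets $D$ lies in $D$. Hence
$\partial Q\subset\Gamma\sm\{a\}\subset\inter\Gamma_n$ for $n\ge1$, and so
\begin{equation}\label{nest}
 \partial Q\subset V,\qquad
 Q'\Subset Q\ \text{ for every piece $Q'\subset Q$ of positive depth.}
\end{equation}

\subsection{Wandering components}

In \cite{GGP1} the next fact is quoted as a consequence of the proof in
\cite{Z}. To rely only on a published statement, we deduce it from Theorem C
by the first-entry argument of \cite{BH,QY}.

\begin{lemma}\label{wander}
A filled component $K$ that is not preperiodic is a point.
\end{lemma}

\begin{proof}
Let $V_n$ be the component of $g^{-n}(V_0)$ containing $V_0$, and $B_n$ the
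component of $\omC\sm V_n$ containing $K_a$. The $V_n$ are finitely connected
and increase to $V$, so the $B_n$ decrease to $K_a$. Fix $N$ with
$B_N\cap g^{-1}(a)\subset K_a$. For $n\ge N$, a component of $g^{-1}(B_n)$
avoids $V_{n+1}$ and contains a preimage of $a$. If it meets $B_N$, it
therefore lies in $B_N$, meets $K_a$, and lies in $B_{n+1}$. By induction, an
orbit that stays in $B_N$ lies in $K_a$.

Consequently the orbit of $K$ visits another component of $\omC\sm V_N$
infinitely often. Enclose that component in a disk $D\not\ni a$ with
$\partial D\subset V_N$, and form the puzzle of $D$. As $D\sm V$ is compact,
some piece $Q\subset D$ of depth $0$ is visited infinitely often. Replacing
$K$ by a forward image, we may assume that the visiting times are
$0=t_0<t_1<\cdots$. Put $r_j=t_{j+1}-t_j$, and let $Q_j$ be the piece of depth
$r_j$ containing $g^{t_j}(K)$. Then $g^{r_j}:Q_j\to Q$ is proper, and
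$Q_j\Subset Q$ by \eqref{nest}. If $Q_i\subset Q_j$, then
$g^{t_i+r_j}(K)\subset Q$, so $r_i\le r_j$. Hence any two of these pieces are
disjoint, or are equal and have the same depth.

If the $r_j$ are bounded, there are finitely many different $Q_j$, and the
maps $g^{r_j}|_{Q_j}$ define a map $R$ as in Theorem B. The set $K(R)$
contains $K$. It avoids $V$, because orbits in $V$ end in $V_0\subset\Gamma$.
So $K$ is a wandering component of $K(R)$, and is a point by Theorems B and C.

Suppose the $r_j$ are unbounded. Let $s_j\ge0$ be minimal with
$g^{s_j}(K)\subset Q_j$, and let $X_j\supset K$ be the piece of depth
$n_j=s_j+r_j$. In each of the lists
\[
 X_j,\ g(X_j),\ \dots,\ g^{s_j}(X_j)=Q_j
 \qquad\text{and}\qquad g(Q_j),\ \dots,\ g^{r_j}(Q_j)=Q
\]
the pieces are disjoint. Otherwise one would lie in a later one, and the last
piece would be reached sooner than the definition of $s_j$ or $r_j$ allows.
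Thus $g^{n_j}:X_j\to Q$ has degree at most $M=d^{4d-4}$. Fix a closed disk
$T\subset Q$ containing the compact set $Q\sm V$. Since
$g^{n_j}(K)\subset T$,
\[
 \Mod(X_j\sm K)\ge \Mod(Q\sm T)/M>0 .
\]
The annulus $X_j\sm K$ separates $K$ from the continuum
$\Gamma_{n_j}\supset\Gamma$. These continua come arbitrarily close to $K$,
because $\partial K\subset\ov V$. So the bound forces $K$ to be a point.
\end{proof}

\subsection{Preperiodic components}

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $K$ be a filled component and $k\ge1$. Take a simply-connected
neighborhood $D$ of $g^k(K)$ so small that $D\sm g^k(K)$ contains no critical
value of $g^k$. Let $D'\supset K$ be the component of $g^{-k}(D)$. By
hypothesis $D$ contains at most one critical value. Hence, in suitable Riemann
coordinates on $D'$ and $D$,
\begin{equation}\label{model}
 g^k:D'\to D\ \text{ is the map }z\mapsto z^m,\qquad
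 \text{and }0\in g^k(K).
\end{equation}
The preimage of $g^k(K)$ in $D'$ is then connected, so it equals $K$. Suppose
that $g^k(K)=K$ and $m\ge2$. The critical value $c$ is the only point of
$O(g)\cap K$, so $g^k(c)=c$. Its only preimage in $D'$ is the critical point.
Thus $c$ is a fixed point of $g^k$ of local degree $m$.

Now assume that $K$ is not a point. By Lemma \ref{wander} there are three
cases.

\smallskip\noindent
\emph{Case 1: $K\ne K_a$ has period $k$.} Take $D$ above to be a disk with
$\partial D\subset V$ and $a\notin D$. In its puzzle, let $Q$ and $Q'$ be the
pieces of depths $0$ and $k$ containing $K$. By \eqref{nest}, Theorem B applies
to $R=g^k:Q'\to Q$, and \eqref{model} holds for this map. Since
$K\subset K(R)$, we have $m\ge2$. The straightening of $R$ has degree $m$ and
a finite fixed point of local degree $m$, so it is affinely conjugate to
$z^m$. Thus $K(R)$ is a closed quasidisk with $c$ in its interior. It avoids
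$V$, and therefore equals $K$.

\smallskip\noindent
\emph{Case 2: $K=K_a$.} Take $k=1$, and apply Theorem D to $E=\partial K$. As
$h$ is not injective on $J(h)$, we have $m\ge2$. The Fatou domain
$\Omega\ni c$ lies in $K$. It is simply connected, being a component of
$\omC\sm\ov V$. Since $c\notin E$, the map $g|_E$ is locally injective, and so
is $h|_{J(h)}$. As $J(h)$ is perfect and completely invariant, it contains no
critical point of $h$. By Theorem E, $E$ is locally connected.

By \eqref{model}, $D'\cap g^{-1}(\Omega)$ is connected, so it equals $\Omega$.
Hence $E\cap g^{-1}(\partial\Omega)\subset\partial\Omega$. Backward orbits are
dense in $J(h)$, so $\partial\Omega=E$. By Carath\'eodory's theorem a Riemann
map $\mathbb D\to\Omega$ extends continuously to $\ov{\mathbb D}$. Suppose the
images of two radii had the same endpoint. They would form a Jordan curve in
$K$ with points of $\partial\Omega$ on both sides, since the extension is
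constant on no arc. This is impossible, as $V$ lies on one side and
$\partial\Omega\subset\ov V$. So $E$ is a Jordan curve and $K=\ov\Omega$.

\smallskip\noindent
\emph{Case 3: $K$ is not periodic, but $g^k(K)$ is.} By Cases 1 and 2,
$g^k(K)$ is a closed disk whose only point of $O(g)$ is interior and
superattracting. By \eqref{model}, $K$ is a closed disk and $g^k$ is locally
conformal along $\partial K$. So $\partial K$ is a quasicircle if
$g^k(K)\ne K_a$.

\smallskip
In every case $\inter K$ is an eventually superattracting Fatou domain. It is
open and contains at most one point of $O(g)$, hence at most one point of
$P(g)\subset\ov{O(g)}$.
\end{proof}

\section{The approximating sequence}

Let $f$ and $U$ be as in Theorem \ref{main}, and put $d=\deg(f|_U)$. Since $U$
contains a critical point, $d\ge2$.

\subsection{Contraction in a sector}

Let $\Phi:U\to\mathbb C$ be a Fatou coordinate, so $\Phi\circ f=\Phi+1$. After
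adding a constant, $\Phi$ maps a petal conformally onto
$\{\operatorname{Re}w>-1\}$, with $w=\infty$ corresponding to the parabolic
point. We identify the petal with this half-plane, and so regard
\[
 H=\{\operatorname{Re}w>0\}\qquad\text{and}\qquad
 S=\{w\in H:|\arg w|<\pi/4\}
\]
as subsets of $U$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$
on $[-\pi/4,\pi/4]$ and to $0$ outside $[-\pi/3,\pi/3]$. For $n\ge1$ define
\[
 \tau_n(w)=e^{-\chi(\arg w)/n}\,w\ \text{ on }H,\qquad
 \tau_n=\mathrm{id}\ \text{ on }\omC\sm H,\qquad F_n=f\circ\tau_n .
\]
The map $\tau_n$ is a homeomorphism of $\omC$, and it is a local
diffeomorphism on $U$ except at the vertex $w=0$. In the coordinate
$\log w=s+i\theta$ it is the shear
$(s,\theta)\mapsto(s-\chi(\theta)/n,\theta)$. So it is
$\kappa_n$-quasiconformal, with $\kappa_n\to1$.

Thus $F_n$ is a branched covering with the same critical points as $f$. It
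equals $f$ on $\partial U$, maps $U$ properly onto itself with degree $d$, and
tends to $f$ locally uniformly on $U$. On $S$ it is the holomorphic
contraction $w\mapsto e^{-1/n}w+1$, which maps $S$ into $S$ and has a fixed
point $p_n\in S$.

\begin{lemma}\label{entry}
For each compact $L\subset U$ there is an integer $N(L)$ such that
$F_n^{N(L)}(L)\subset S$ for all $n$.
\end{lemma}

\begin{proof}
Choose positive integers $k$ and $b$ with $f^k(L)\subset H$ and
$|\operatorname{Im}\Phi|\le b$ on $L$. An $F_n$-orbit agrees with the
$f$-orbit until it enters $H$. If it starts in $L$, it therefore reaches a
point $x+iy\in H$ with $|y|\le b$ within $k$ steps. Each later step has the
form
\[
 x+iy\longmapsto(\lambda x+1)+i\lambda y,\qquad 0<\lambda\le1 .
\]
If $y=0$, the point is in $S$. Otherwise each step keeps $|y|\le b$ and
increases $x/|y|$ by at least $1/b$. So $N(L)=k+b$ will do.
\end{proof}

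\subsection{Filling the holes}

Choose one point of $\partial U$ in each component of $\omC\sm U$ that meets
$C(f)$, and call these points $z_1,\dots,z_l$ (possibly $l=0$). For
$i=1,2,\dots$ in turn, append $f(z_i)$ to the list if its component of
$\omC\sm U$ contains no point listed so far. This gives a finite or infinite
list of \textbf{marked points} $z_i\in\partial U$, lying in distinct
components of $\omC\sm U$. Each $f(z_i)$ lies in the same component as a
marked point $z_{\sigma(i)}$.

Fix three points of $U$. Fix also compact sets $L_n\subset\inter L_{n+1}$ with
union $U$ and with $C(f)\cap U\subset L_1$.

\begin{proposition}\label{approx}
There are rational maps $g_n$ of degree $d$, and quasiconformal homeomorphisms
$\phi_n$ of $\omC$ fixing the three chosen points, such that:
\begin{itemize}
\item[(i)] $g_n\circ\phi_n=\phi_n\circ F_n$ on $L_n$;
\item[(ii)] for $j\le n$, the dilatation of $\phi_n$ on $L_j$ is at most
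$\kappa_n^{N(L_j)}$;
\item[(iii)] $C(g_n)\subset\phi_n\big((C(f)\cap U)\cup\{z_1,\dots,z_l\}\big)$;
\item[(iv)] for each $i$, $g_n(\phi_n(z_i))=\phi_n(z_{\sigma(i)})$ for all
large $n$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $n$ and write $F=F_n$. Choose a round disk $\Delta\Subset S$ centered at
$p_n$ whose boundary avoids the $F$-orbits of the critical points and of the
vertex. Let $W_k$ be the component of $F^{-k}(\Delta)$ containing $\Delta$. It
lies in $U$, is bounded by finitely many disjoint smooth Jordan curves, and
satisfies $W_k\Subset W_{k+1}$. By Lemma \ref{entry} the $W_k$ exhaust $U$.
Take $k$ so large that $W_k$ contains $L_n$ and $U\cap F^{-1}(p_n)$, and put
$W=W_k$, $W'=W_{k+1}$. Every component of $U\cap F^{-1}(W)$ contains a
preimage of $p_n$. Hence $U\cap F^{-1}(W)=W'$, and $F:W'\to W$ is proper of
degree $d$.

The components of $\omC\sm\ov W$ and of $\omC\sm\ov{W'}$ are disks, which we
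call the \textbf{holes} of $W$ and of $W'$. The \textbf{center} of a hole is
its marked point of least index, or an arbitrary point of it if it has no
marked point. For each hole $D'$ of $W'$ there is a hole $D$ of $W$ such that
$F:\partial D'\to\partial D$ is a smooth covering, of degree $m$ say, taking
the inner side to the inner side. We need two observations.

\smallskip
(a) \emph{If $m\ge2$, the center of $D'$ is one of $z_1,\dots,z_l$.} The
component of $F^{-1}(D)$ adjacent to $\partial D'$ lies in $D'$ and covers the
disk $D$ at least $m$ times. So it contains a critical point, which is not in
$U$ because $C(f)\cap U\subset W'$. The component of $\omC\sm U$ through that
point lies in $D'$ and contains one of $z_1,\dots,z_l$.

\smallskip
(b) \emph{If $z_i\in D'$, then $z_{\sigma(i)}\in D$.} Each component of
$U\cap D'$ is mapped by $F$ into a hole of $W$. Since $U$ is connected, this
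component accumulates on $\partial D'$, so the hole is $D$. As
$z_i\in\partial U$, we get $f(z_i)=F(z_i)\in\ov D$. Since
$\partial D\subset U$, the component of $\omC\sm U$ through $f(z_i)$ lies in
$D$.

\smallskip
Put $G=F$ on $\ov{W'}$. To define $G:D'\to D$, use Riemann coordinates on $D'$
and $D$ that vanish at the centers. They are smooth up to the boundary, where
$F$ takes the form $e^{i\theta}\mapsto e^{i\beta(\theta)}$ with $\beta'>0$ and
$\beta(\theta+2\pi)=\beta(\theta)+2\pi m$. As $\partial D\subset W'$, there is
$r_0\in(0,1)$ such that the part $\{r_0^m\le|z|<1\}$ of $D$ lies in $W'$. Take
a smooth $\eta:[0,1]\to[0,1]$ with $\eta=0$ on $[0,r_0]$ and $\eta(1)=1$, and
set
\[
 G(re^{i\theta})=r^m\exp\Big(i\big[(1-\eta(r))\,m\theta
 +\eta(r)\,\beta(\theta)\big]\Big).
\]
This is $z^m$ for $r\le r_0$, and it has positive Jacobian on the
\textbf{collar} $r_0\le r\le1$. So $G$ is a quasiregular map of $\omC$. Its
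degree is $d$, because $G^{-1}(W)=W'$. By (a), its critical points lie in
$(C(f)\cap U)\cup\{z_1,\dots,z_l\}$.

The map $G$ is holomorphic outside the union of $\ov{W'}$ and the collars, and
it sends this union into $W'$. An orbit in $W'$ is an $F$-orbit. After
$N(\ov{W'})$ steps it stays in $S\cap W'$, where $G$ is holomorphic, and it
converges to $p_n$. Pull back the standard conformal structure from $\Delta$
to $\bigcup_jG^{-j}(\Delta)$, and keep the standard structure elsewhere. The
result is $G$-invariant and, by what was just said, has bounded dilatation. On
$L_j\subset W'$ the dilatation is at most $\kappa_n^{N(L_j)}$, by Lemma
\ref{entry}. Let $\phi_n$ be the normalized solution of the corresponding
Beltrami equation. Then $g_n=\phi_n\circ G\circ\phi_n^{-1}$ is rational and
satisfies (i)--(iii).

Finally, fix $i$. For large $n$, any two marked points of index at most
$\max\{i,\sigma(i)\}$ are separated by a Jordan curve in $L_n$. Then $z_i$ and
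$z_{\sigma(i)}$ are the centers of all holes containing them. By (b),
$G(z_i)=z_{\sigma(i)}$, which is (iv).
\end{proof}

\section{Construction of the limit map}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: convergence.} We use (i)--(iv) of Proposition \ref{approx}. By
(ii), the dilatation of $\phi_n$ tends to $1$ uniformly on compact subsets of
$U$. Since the $\phi_n$ fix three points of $U$, a subsequence converges
locally uniformly to a conformal embedding $\psi:U\to\omC$
\cite[Chapter II, \S5]{LV}. Put $V=\psi(U)$. Passing to a further subsequence,
we may assume that $\phi_n(z_i)$ converges to a point $\zeta_i$ for every $i$,
and that the coefficients of $g_n$ converge in $\mathbb P^{2d+1}$. Then $g_n$
converges, locally uniformly off a finite set, to a rational map $g$ of degree
at most $d$. The convergence is uniform on $\omC$ if the degree is $d$.

By (i), $g\circ\psi=\psi\circ f$ on $U$. So $g:V\to V$ is $d$-to-one. It
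follows that $\deg g=d$, that $g^{-1}(V)=V$, and that $g_n\to g$ uniformly.

\smallskip\noindent
\emph{Step 2: $V$ is a parabolic Fatou domain.} Like $U$, the domain $V$ is
hyperbolic. By Montel's theorem it lies in a fixed Fatou domain
$\widetilde V$. As $g$ is not injective there, $\widetilde V$ is the immediate
basin of an attracting, superattracting or parabolic fixed point $a$. Use a
coordinate in which $\infty\notin V\cup\{a\}$, and write $\Psi=\psi|_H$. Then
$\Psi$ is univalent on the right half-plane and $g(\Psi(w))=\Psi(w+1)$.
Koebe's distortion theorem on the disks $|w-k|<k$ gives
\[
 g'(a)=\lim_{k\to\infty}g'(\Psi(k))
      =\lim_{k\to\infty}\frac{\Psi'(k+1)}{\Psi'(k)}=1 .
\]
So $\widetilde V$ is parabolic. Let $\widetilde\Phi:\widetilde V\to\mathbb C$
be its Fatou coordinate. The function $\Theta=\widetilde\Phi\circ\Psi$
satisfies $\Theta(w+1)=\Theta(w)+1$, and this relation extends it to an entire
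function. Its set of omitted values is invariant under translation by $1$, so
it is empty by Picard's theorem. Given $y\in\widetilde V$, choose $w$ with
$\Theta(w)=\widetilde\Phi(y)$. For large $k$, $\widetilde\Phi$ takes the same
value at $g^k(y)$ and at $\Psi(w+k)\in V$. The orbits of these two points
enter a petal on which $\widetilde\Phi$ is injective, so they merge. Since
$g^{-1}(V)=V$, we get $y\in V$. Hence $V=\widetilde V$.

\smallskip\noindent
\emph{Step 3: $g$ is simple.} Every critical point of $g$ is a limit of
critical points of the $g_n$. So (iii) gives
$C(g)\subset V\cup\{\zeta_1,\dots,\zeta_l\}$, while (iv) gives
$g(\zeta_i)=\zeta_{\sigma(i)}$. Thus every point of $O(g)\sm V$ is one of the
$\zeta_i$.

Suppose that a filled component $K$ contains $\zeta_i$ and $\zeta_j$, with
$i\ne j$. Take a Jordan curve $\gamma\subset U$ separating $z_i$ from $z_j$,
and a connected neighborhood of $K$ whose closure misses $\psi(\gamma)$. For
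large $n$ this neighborhood contains $\phi_n(z_i)$ and $\phi_n(z_j)$ and misses
$\phi_n(\gamma)$. That is impossible, because $\phi_n$ is a homeomorphism of
$\omC$. So no filled component contains two points of $O(g)$, and $g$ is a
simple parabolic map by Proposition \ref{criterion}.
\end{proof}

\end{document}
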